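\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Rbbb}{\mathbb{R}}
\newcommand{\Hbbb}{\mathbb{H}}
\newcommand{\Qbbb}{\mathbb{Q}}
\DeclareMathOperator{\spr}{sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title{Self-intersections and lengths for Hitchin representations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal lower bound for the length of a closed curve with at least $k$ self-intersections under a Hitchin representation into $PSL(n,\Rbbb)$, for every $n$, when $k=1$ or $k$ exceeds an absolute constant. As $k\to\infty$, the bound is $2\log\frac{(2k+1)^{n-1}}{(n-1)!\sin^n(\pi/2n)}+o(1)$.
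\end{abstract}

\maketitle

\section{Introduction.}

Throughout, $S$ is a closed oriented surface of genus at least $2$ and $\Gamma=\pi_1(S)$. Composing the holonomies of hyperbolic structures on $S$ with the irreducible representation $\iota_n:PSL(2,\Rbbb)\to PSL(n,\Rbbb)$ gives the \emph{Fuchsian locus} in the $PSL(n,\Rbbb)$ character variety of $\Gamma$. Its connected component is the \emph{Hitchin component} $Hit_n(S)$. If $\rho\in Hit_n(S)$ and $X\in\Gamma$ is not the identity, then $\rho(X)$ has a lift to $SL(n,\Rbbb)$ with eigenvalues $0<\lambda_1<\dots<\lambda_n$ (Labourie \cite{Lab}). The \emph{$\rho$-length} of $X$, or of the closed curve $\eta$ that it represents, is
\[l_\rho(X)=l_\rho(\eta)=\log\frac{\lambda_n}{\lambda_1}.\]

On a hyperbolic surface, a closed geodesic that crosses itself cannot be short. Yamada \cite{Yam} found the sharp bound $2\arccosh 3$, and Basmajian \cite{Bas} showed that the best bound for $k$ self-intersections has order $\log k$. Shen-Wang \cite{SheWan} proved that it is asymptotic to $2\log k$. Its exact value is $2\arccosh(2k+1)$ for large $k$ by Basmajian-Parlier-Vo \cite{BasParVo}, and for $k>1750$ by Shen \cite{She}. The extremal curve is the \emph{corkscrew}, which winds $k$ times around one boundary component of a pair of pants and once around another.

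For Hitchin representations, Lee-Zhang proved a collar lemma in three parts (Theorem 1.1 of \cite{LeeZha}). The first part relates the lengths of two intersecting curves $\gamma$ and $\eta$. The second takes the intersection number $i(\gamma,\eta)$ into account, provided that $\gamma$ is simple. The third says that a non-simple curve has $\rho$-length greater than the solution $\delta_n$ of $e^{-x}+e^{-x/(n-1)}=1$. This number is at most $\log n$, and it does not see the number of self-intersections.

Our aim is to put the third part in optimal form, including the dependence on the self-intersection number. Powers of simple curves can be arbitrarily short, so we consider primitive curves. For $k\geq 1$, let
\[\delta_n(k):=\inf l_\rho(\eta),\]
where $\rho$ ranges over $Hit_n(S)$ and $\eta$ over the primitive closed curves with geometric self-intersection number at least $k$.

In Definition \ref{matrix} we write down an $n\times n$ matrix $N_k(s)$ whose entries are explicit Laurent polynomials, with non-negative integer coefficients, in $n(n-1)/2$ positive variables $s$. Writing $\spr$ for the spectral radius, set
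\[\Lambda_n(k):=\inf_s\spr N_k(s),\qquad K_n:=\frac{2^{n-1}}{(n-1)!\,\sin^n(\frac{\pi}{2n})},\qquad\varepsilon_k:=\frac{4+\log k}{k}.\]

\begin{thm}\label{main theorem}
There is an absolute constant $k_0$ so that the following hold for every $S$ and every $n\geq 2$.
\begin{enumerate}
\item If $k=1$ or $k\geq k_0$, then
\[\delta_n(k)=2\log\Lambda_n(k),\]
and the infimum is approached by corkscrews.
\item For every $k\geq 1$,
\[\max\big\{3,\ K_n^{\frac{1}{n-1}}k(1-\varepsilon_k)\big\}\leq\Lambda_n(k)^{\frac{1}{n-1}}\leq K_n^{\frac{1}{n-1}}k\,e^{\varepsilon_k}.\]
\item For every $k\geq 1$, with an absolute implied constant,
\[\delta_n(k)=2\log\bigg(\frac{(2k)^{n-1}}{(n-1)!\,\sin^n(\frac{\pi}{2n})}\bigg)+O(n\varepsilon_k).\]
\end{enumerate}
\end{thm}

Thus the best constant in the third part of the theorem of Lee-Zhang is $2\log\Lambda_n(1)$, which is at least $2(n-1)\log 3$. Moreover, every primitive curve with $k\geq k_0$ self-intersections satisfies
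\[l_\rho(\eta)\geq 2(n-1)\log(k-4-\log k)+2\log K_n,\]
and $K_n$ cannot be replaced by a larger number for any $n$. For $1<k<k_0$ we prove (2) and (3), but we do not determine $\delta_n(k)$ exactly. The constant $k_0$ is effective but very large.

If $n$ is fixed, then the expansion in (3) can be continued.

\begin{cor}[Corollary \ref{expansion}]
For fixed $n$, as $k\to\infty$,
\[\delta_n(k)=2\log\bigg(\frac{(2k+1)^{n-1}}{(n-1)!\,\sin^n(\frac{\pi}{2n})}\bigg)+O_n\bigg(\frac{1}{k^2}\bigg).\]
\end{cor}

On the Fuchsian locus, the constant that plays the role of $K_n$ is $4^{n-1}$. We have $K_2=4$ and $K_3=16$, but $K_n<4^{n-1}$ for all $n\geq 4$, and $K_n^{1/(n-1)}\to 4e/\pi$. So for $n\geq 4$ the optimal bound is not the hyperbolic one (see Section \ref{comparison}).

For $n=2$, the value of $\delta_n(k)$ for $k=1$ and for large $k$ is given by the results recalled above. The case $n=3$ reduces to $n=2$ by the domination theorem of Tholozan \cite{Tho}. This reduction is not available for $n\geq 4$, by an argument of Labourie presented in \cite{LeeZha}. Gupta \cite{Gup} recently showed that every Hitchin representation dominates a symplectic or orthogonal one. The inequality of Lee-Zhang for two intersecting curves has been studied further by Huang-Sun \cite{HuaSun}, Beyrer-Pozzetti \cite{BeyPoz} and Beyrer-Guichard-Labourie-Pozzetti-Wienhard \cite{BGLPW}. For $k=1$, the bound $\frac{\log 2}{4}(n-1)$ follows by combining Theorem 1.4 of Martone-Zhang \cite{MarZha} with the entropy bound of Potrie-Sambarino \cite{PotSam}, and our constant $3$ comes from the same idea. We know of no earlier bound for $n\geq 4$ with the correct growth in $k$.

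The proof has three steps. First, the positivity theory of Fock-Goncharov \cite{FocGon} expresses the holonomy of a corkscrew as a sum over lattice paths. We symmetrize this sum using the log-convexity of the spectral radius, which is due to Kingman \cite{Kin} and was applied to Hitchin lengths in \cite{Gup}. Second, we minimize over the weights by means of a trigonometric version of P\'olya's urn, which produces $K_n$. Third, we show that a nearly extremal curve is a corkscrew. As in \cite{BasParVo} and \cite{SheWan}, this is a thick-thin argument, but the hyperbolic metric is replaced by a pseudo-distance coming from a geodesic current. The last step also gives a counterpart of the second part of the theorem of Lee-Zhang for non-simple $\gamma$.

\begin{cor}[Corollary \ref{two curves}]
For every $\epsilon>0$ there is $c_\epsilon>0$ so that for all $n\geq 2$, all $\rho\in Hit_n(S)$, every primitive non-simple closed curve $\gamma$ and every closed curve $\eta$,
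\[l_\rho(\eta)\geq c_\epsilon\,(n-1)\,i(\gamma,\eta)\exp\bigg(-\Big(\frac12+\epsilon\Big)\frac{l_\rho(\gamma)}{n-1}\bigg).\]
The number $\frac12$ cannot be lowered for any $n$.
\end{cor}

\tableofcontents

\section{Proof of Theorem.}

Section \ref{subgroups} collects the topology that we need. In Section \ref{corkscrew length} we show that the infimal length of a corkscrew is $2\log\Lambda_n(k)$, and in Section \ref{estimates} we estimate this number. Section \ref{thin} studies thin parts, and Section \ref{general} treats arbitrary curves. From now on, $d:=n-1$.

\subsection{Properties of two-generator subgroups.}\label{subgroups}
Fix a hyperbolic metric on $S$, so that $\Gamma$ acts on $\Hbbb^2$, and let $L_X$ be the axis of a non-identity element $X$. We call $X$ \emph{simple} if no translate of $L_X$ crosses $L_X$. The following facts are standard.
\begin{itemize}
\item A maximal cyclic subgroup of $\Gamma$ is its own normalizer, and it is the centralizer of each of its non-identity elements.
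\item Two non-commuting elements have no common fixed point in $\partial_\infty\Gamma$, and they generate a free convex cocompact group $H$. If their axes are disjoint, then $\Hbbb^2/H$ is a three-holed sphere. A subgroup with such a quotient will be called a \emph{pants subgroup}.
\item If a geodesic $L$ crosses $A^jL$ for some $j$, then $L$ does not cross $L_A$.
\end{itemize}

If $X$ is primitive, then a \emph{double point} of $X$ is an unordered pair of distinct $\langle X\rangle$-orbits in $L_X$ that lie in the same $\Gamma$-orbit. The number of double points is the self-intersection number of $X$.

\begin{definition}
A \emph{pants pair} is a pair $(A,B)$ of generators of a pants subgroup $H$ so that $A$, $B$, $AB^{-1}$ represent the three boundary curves of $\Hbbb^2/H$. For $k\geq 0$, the element $A^kB$ is then called a \emph{$k$-corkscrew} of $H$.
\end{definition}

A $k$-corkscrew of $H$ has exactly $k$ self-intersections in $\Hbbb^2/H$. If $(A,B)$ is a pants pair, then so are $(A^{-1},B^{-1})$, $(A,B^{-1}A)$ and $(A^{-1},A^{-1}B)$.

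\begin{lem}\label{pants}
Suppose that $A$ and $U$ generate a pants subgroup $H$ and that $A$ is simple.
\begin{enumerate}
\item $U$ is a corkscrew of $H$.
\item For every $j\geq 1$, one of $A^jU$, $A^{-j}U$ is a $k$-corkscrew with $k\geq j$.
\item If $U$ is simple, then $(A,U)$ or $(A,U^{-1})$ is a pants pair.
\end{enumerate}
\end{lem}

\begin{proof}
The element $A$ is simple and is not a proper power in $H$, so it represents a boundary curve and belongs to a pants pair $(A,B)$ generating $H$. By Nielsen's description of the bases of a free group of rank two, $U=A^aB^{\pm1}A^b$. Replacing $B$ by $B^{-1}A$ if necessary, and then conjugating $B$ by a power of $A$, we may assume that $U=A^mB$.

If $i\geq 0$, then $A^iB$ is an $i$-corkscrew. If $i<0$, then $A^iB=(A^{-1})^{-i-1}(A^{-1}B)$ is a $(-i-1)$-corkscrew. This proves (1). For (2), use $A^jU$ if $m\geq 0$ and $A^{-j}U$ if $m<0$. In (3) we must have $m=0$ or $m=-1$, so $U=B$ or $U^{-1}=B^{-1}A$.
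\end{proof}

Let $(A,B)$ be a pants pair. Sending $A$ to $z\mapsto z+2$ and $B$ to $z\mapsto z/(2z+1)$ identifies $\langle A,B\rangle$ with the level two congruence group. This isomorphism preserves peripheral elements, so it is induced by a homeomorphism of the quotient surfaces. Hence there is an equivariant injection
\[\Qbbb\cup\{\infty\}\to\partial_\infty\Gamma,\qquad q\mapsto x_q,\]
which preserves or reverses the cyclic order, and for which $x_\infty$, $x_0$, $x_{-1}$ are the attracting fixed points of $A$, $B$, $A^{-1}B$. For integers $j$ we have
\begin{equation}\label{fan}
Ax_j=x_{j+2},\qquad Bx_{1/j}=x_{1/(j+2)},\qquad\text{and in particular}\quad Bx_{-1}=x_1.
\end{equation}

\subsection{The length of a corkscrew.}\label{corkscrew length}
Let $E$, $F$, $G$ be complete flags in $\Rbbb^n$ whose triple intersections have the generic dimensions. Choose a generator of $E^{(r+1)}/E^{(r)}$ for each $r=0,\dots,d$. For $0\leq b\leq r\leq d$, let
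\[v_{r,b}\in E^{(r+1)}\cap F^{(n-r+b)}\cap G^{(n-b)}\]
be the unique vector that projects to the chosen generator. The difference $v_{r+1,b}-v_{r+1,b+1}$ lies in the line spanned by $v_{r,b}$, so
\begin{equation}\label{relation}
v_{r+1,b}-v_{r+1,b+1}=t_{r,b}\,v_{r,b}\qquad(0\leq b\leq r<d)
\end{equation}
for some non-zero numbers $t_{r,b}$. These relations factor the unipotent change of basis from $(v_{r,0})_r$ to $(v_{r,r})_r$ into elementary matrices, along a reduced word for the longest permutation. That change of basis is therefore totally positive exactly when all $t_{r,b}$ are positive (Lusztig \cite{Lus}; see also Section 9 of \cite{FocGon}). The positivity of Hitchin representations (Theorems 1.4 and 1.5 of \cite{Lab}, Theorem 1.15 of \cite{FocGon}) thus gives the following.

\begin{thm}[Fock-Goncharov, Labourie]\label{positivity}
For $\rho\in Hit_n(S)$, there is a $\rho$-equivariant map $\xi$ from $\partial_\infty\Gamma$ to the space of complete flags, which sends attracting fixed points to attracting flags and has the following property. If $y,y_0,\dots,y_J$ are distinct and in cyclic order, then the triples $(\xi(y),\xi(y_{j-1}),\xi(y_j))$ are generic, and there is one choice of generators for $\xi(y)$ that makes the numbers $t_{r,b}$ of all these triples positive.
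\end{thm}

Let $(A,B)$ be a pants pair, and lift $\rho(A)$, $\rho(B)$ to elements of $SL(n,\Rbbb)$ with positive eigenvalues. Denote by $v^j_{r,b}$ and $t^j_{r,b}>0$ the data of the triple $(\xi(x_\infty),\xi(x_{j-1}),\xi(x_j))$. Consecutive triples share the basis
\begin{equation}\label{gluing}
e^j_r:=v^j_{r,r}=v^{j+1}_{r,0}.
\end{equation}
If $\alpha_0>\dots>\alpha_d$ are the eigenvalues of $\rho(A)$, then (\ref{fan}) gives
\begin{equation}\label{periodic}
\rho(A)v^j_{r,b}=\alpha_rv^{j+2}_{r,b}\qquad\text{and hence}\qquad t^{j+2}_{r,b}=\frac{\alpha_r}{\alpha_{r+1}}\,t^j_{r,b}.
\end{equation}

We record the changes of basis using two kinds of paths. For $i\leq q$, a \emph{winding path} from $q$ to $i$ is a lexicographically non-decreasing sequence of pairs of integers
\[(j_{q-1},b_{q-1})\leq(j_{q-2},b_{q-2})\leq\dots\leq(j_i,b_i),\qquad 0\leq b_r\leq r.\]
Its weight is $\prod_r t^{j_r}_{r,b_r}$; if $i=q$, then the path is empty and has weight $1$. By (\ref{relation}), $v^j_{r+1,b}=e^j_{r+1}+\sum_{b'\geq b}t^j_{r,b'}v^j_{r,b'}$. Iterating this and using (\ref{gluing}) shows that
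\begin{equation}\label{winding}
\parbox{0.8\textwidth}{the coefficient of $e^J_i$ in $v^0_{q,b}$ is the total weight of the winding paths from $q$ to $i$ with $(j_r,b_r)\geq(0,b)$ and $j_r\leq J$ for all $r$.}
\end{equation}
A \emph{crossing path} from $i$ is a sequence $0=c_i,c_{i+1},\dots,c_d$ with increments $0$ or $1$. Solving (\ref{relation}) for $v_{r,b}$ and iterating gives
\begin{equation}\label{crossing}
v^j_{i,0}=\sum_c(-1)^{c_d}\Big(\prod_{r=i}^{d-1}\frac{1}{t^j_{r,c_r}}\Big)v^j_{d,c_d},
\end{equation}
where the sum is over the crossing paths from $i$.

\begin{definition}\label{matrix}
For an array $t=(t^j_{r,b})_{0\leq j\leq 2k+1}$ of positive numbers and $0\leq b,b'\leq d$, let
\[N(t)_{b',b}:=\sum_{i=0}^d\ \sum_{(j_r,b_r)}\ \sum_c\ \prod_{r=i}^{d-1}\frac{t^{j_r}_{r,b_r}}{t^{2k+1}_{r,c_r}}.\]
The second sum is over the winding paths from $d$ to $i$ with $(j_r,b_r)\geq(0,b)$ and $j_r\leq 2k$. The third is over the crossing paths from $i$ with $c_d=d-b'$.

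A \emph{weight system} is a family $s=(s_{r,b})_{0\leq b\leq r<d}$ of positive numbers. Set $s^j_{r,b}:=s_{r,b}$ for odd $j$ and $s^j_{r,b}:=s_{r,r-b}$ for even $j$, and let $N_k(s)$ be the matrix of this array.
\end{definition}

The entries of $N_k(s)$ do not decrease with $k$, so $\Lambda_n(k)$ is non-decreasing in $k$. When $n=2$,
\[N_k(s)=\begin{pmatrix}2k+1&2k\\2k+2&2k+1\end{pmatrix},\qquad\text{so}\qquad 2\log\Lambda_2(k)=2\arccosh(2k+1).\]

\begin{prop}\label{corkscrew lower}
If $\rho\in Hit_n(S)$ and $X$ is a $k$-corkscrew with $k\geq1$, then $l_\rho(X)\geq 2\log\Lambda_n(k)$.
\end{prop}

\begin{proof}
Write $X=A^kB$, and set $w_b:=v^0_{d,b}$ and $w'_b:=v^{2k+1}_{d,d-b}$. Since $B$ fixes $x_0$ and sends $x_{-1}$ to $x_1$, the vector $\rho(B)w_b$ is a multiple of $v^1_{d,d-b}$. To find the sign, work in $\xi(x_0)^{(n-b)}/\xi(x_0)^{(n-b-1)}$, where $\rho(B)$ acts by a positive scalar. There, (\ref{relation}) shows that $w_b$ and $(-1)^{d-b}v^1_{d,d-b}$ are positive multiples of $e^0_b$. Together with (\ref{periodic}), this gives
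\begin{equation}\label{mu}
\rho(X)w_b=(-1)^{d-b}\mu_bw'_b\qquad\text{with }\mu_b>0.
\end{equation}

By (\ref{winding}) and (\ref{crossing}), $w_b=\sum_{b'}(-1)^{d-b'}N(t)_{b',b}\,w'_{b'}$. The vectors $(-1)^rv^{2k+1-j}_{r,r-b}$ also satisfy (\ref{relation}) and (\ref{gluing}), with $\bar t^j_{r,b}:=t^{2k+1-j}_{r,r-b}$ in place of $t^j_{r,b}$. Hence $w'_b=\sum_{b'}(-1)^{d-b'}N(\bar t)_{b',b}\,w_{b'}$. It follows that $\rho(X)^{-1}$ in the basis $(w_b)$ and $\rho(X)$ in the basis $(w'_b)$ have the non-negative matrices
\[P_{b',b}=\mu_{b'}^{-1}N(t)_{b',b}\qquad\text{and}\qquad\bar P_{b',b}=\mu_{b'}N(\bar t)_{b',b}.\]

Let $s^j_{r,b}:=(t^j_{r,b}\,\bar t^j_{r,b})^{1/2}$. Then $s^{j+2}=s^j$ by (\ref{periodic}), and $s^{2k+1-j}_{r,r-b}=s^j_{r,b}$, so this array comes from the weight system $s=s^1$. By the Cauchy-Schwarz inequality, each entry of $N_k(s)^m$ is at most the geometric mean of the corresponding entries of $P^m$ and $\bar P^m$. Letting $m\to\infty$, we get $(\spr N_k(s))^2\leq\spr P\cdot\spr\bar P=\exp l_\rho(X)$.
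\end{proof}

For the converse we use the doubling theorem of Labourie-McShane (Corollary 9.2.2.4 of \cite{LabMcS}). Consider a representation of the fundamental group of a compact surface with boundary. Suppose that it can be deformed to the composition of $\iota_n$ with the holonomy of a hyperbolic structure with geodesic boundary, through representations whose boundary holonomies have real eigenvalues of distinct moduli. The theorem says that it then extends to a Hitchin representation of the doubled surface.

\begin{prop}\label{corkscrew upper}
Let $k\geq 1$. There are corkscrews $\eta$ with $k$ self-intersections in $S$ and representations $\rho\in Hit_n(S)$ for which $l_\rho(\eta)$ is arbitrarily close to $2\log\Lambda_n(k)$. In particular, $\delta_n(k)\leq 2\log\Lambda_n(k)$.
\end{prop}

\begin{proof}
Fix a weight system $s$. Starting from a basis $(v_{r,r})_r$ of $\Rbbb^n$, define $v_{r,b}$ by (\ref{relation}) with $t=s$. These vectors come from the flags $E$, $F$, $G$ for which $E^{(r+1)}$ is spanned by the $v_{i,i}$ with $i\leq r$, while $F^{(n-r)}$ and $G^{(n-r)}$ are spanned by the $v_{i,0}$ and the $v_{i,i}$ with $i\geq r$ respectively. For $\nu\leq-1$, define linear maps by
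\[R_1v_{r,0}=\nu^rv_{r,0},\qquad R_2v_{d,r}=\nu^rv_{d,r},\qquad R_3v_{r,r}=\nu^{d-r}v_{r,r},\]
and represent the fundamental group of a pair of pants by
\begin{equation}\label{model}
A\mapsto\hat A:=(-1)^dR_3R_1^{-1},\qquad B\mapsto\hat B:=(-1)^dR_2R_1^{-1}.
\end{equation}
The maps $\hat A$, $\hat B$, $\hat A\hat B^{-1}$ preserve $E$, $F$, $G$ respectively. Up to a common sign, each of them has the eigenvalues $|\nu|^{d-2r}$ for $0\leq r\leq d$.

Suppose that $\nu<-1$. If all $s_{r,b}=1$, then we can take $v_{r,b}=z^{r-b}(z-1)^b$ in the space of polynomials of degree at most $d$, so (\ref{model}) is the $d$-th symmetric power of the representation obtained for $n=2$. For $n=2$, the matrices $R_3R_1^{-1}$, $R_2R_1^{-1}$, $R_3R_2^{-1}$ have determinant $1$ and trace $\nu+\nu^{-1}<-2$, so by Fricke's criterion they give a hyperbolic pair of pants with geodesic boundary. Deforming $s$ to $1$, we see that the doubling theorem applies to (\ref{model}) for every $s$. We obtain a Hitchin representation in genus two. The surface $S$ is the cyclic cover of the double, of suitable degree, that is dual to a boundary curve of the pair of pants, and the pair of pants lifts homeomorphically to this cover. Thus, up to conjugation in $PGL(n,\Rbbb)$, (\ref{model}) is the restriction of some $\rho\in Hit_n(S)$ to an embedded pair of pants. There, $A^kB$ is primitive and has $k$ self-intersections in $S$.

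It remains to compute the limit of its length as $\nu\to-1$. For $\nu=-1$, put
\[v^1_{r,b}:=v_{r,b},\qquad v^0_{r,b}:=(-1)^rR_1v_{r,r-b},\qquad v^{j+2}_{r,b}:=\hat Av^j_{r,b}.\]
These vectors satisfy (\ref{relation}) with $t^j=s^j$, they satisfy (\ref{gluing}), and (\ref{mu}) holds for $\hat A^k\hat B$ with $\mu_b=1$. Since $\bar t=t$, the proof of Proposition \ref{corkscrew lower} shows that $\hat A^k\hat B$ and its inverse are both conjugate to $N_k(s)$. So the limit is $2\log\spr N_k(s)$.
\end{proof}

\subsection{Estimates for $\Lambda_n(k)$.}\label{estimates}
Let $\theta:=\frac{\pi}{2n}$ and $[x]:=\sin(x\theta)$. The weight system
\[p_{r,b}:=\frac{[1]\cos((r-2b)\theta)}{[r+1]}\]
will turn out to be asymptotically optimal. It satisfies
\[p_{r,b}=p_{r,r-b}\qquad\text{and}\qquad p_{r,b}\leq\gamma_r:=\frac{\pi}{2(r+1)}.\]
The next lemma is the source of the constant $K_n$.

\begin{lem}\label{urn}
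Give each crossing path $c$ from $0$ the mass $\sin^n\theta\prod_{r=0}^{d-1}p_{r,c_r}^{-1}$. This is a probability measure, and for $r<d$ the probability that $c_r=b$ is $p_{r,b}$.
\end{lem}

\begin{proof}
Consider the Markov chain that starts at $c_0=0$ and moves from $c_r=b$ to $c_{r+1}=b+1$ or to $c_{r+1}=b$, with probabilities proportional to $[2b+2]$ and $[2(r-b)+2]$ respectively. For $r<d$ these two numbers are positive, and their sum is $2[r+2]\cos((r-2b)\theta)$. If $c_r$ has the law $p_{r,\cdot}$, then the probability that $c_{r+1}=b$ is
\[\frac{[1]\big([2b]+[2(r-b)+2]\big)}{2[r+1][r+2]}=\frac{[1]\cos((r+1-2b)\theta)}{[r+2]}.\]
By induction, the chain has the stated marginals.

Let $\Pi:=\prod_{m=1}^d[m]$. Since $[2m]=[2n-2m]=2[m][n-m]$, the numerators of the transition probabilities along any path multiply to
\[\prod_{m=1}^{c_d}[2m]\prod_{m=1}^{d-c_d}[2m]=\prod_{m=1}^d[2m]=2^d\Pi^2.\]
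Since $[n]=1$, the denominators multiply to $2^d\Pi\,[1]^{-1}\prod_r\cos((r-2c_r)\theta)$. The quotient is $[1]^n\prod_rp_{r,c_r}^{-1}$.
\end{proof}

Let $\sigma_{r,b}:=\sum_{b'<b}p_{r,b'}$. For each $r$, the intervals
\[I_r(j,b):=[j+\sigma_{r,b},\,j+\sigma_{r,b+1})\]
partition $\Rbbb$. Because $c_r-1\leq c_{r-1}\leq c_r$, Lemma \ref{urn} implies that $\sigma_{r,b}\leq\sigma_{r-1,b}\leq\sigma_{r,b+1}$. This has two consequences.
\begin{enumerate}
\item[(a)] If $\tau\in I_r(j,b)$, $\tau'\in I_{r-1}(j',b')$ and $\tau'\geq\tau+\gamma_r$, then $(j',b')\geq(j,b)$.
\item[(b)] Along a winding path, the left endpoint of $I_r(j_r,b_r)$ does not decrease as $r$ decreases.
\end{enumerate}

Given a weight system $s$, let $C_i[J,J']$ be the total weight of the winding paths from $d$ to $i$ with $J\leq j_r\leq J'$, and let $D_i$ be the sum of $\prod_{r=i}^{d-1}s_{r,c_r}^{-1}$ over the crossing paths from $i$. If we replace the condition $(j_r,b_r)\geq(0,b)$ in Definition \ref{matrix} by $j_r\geq1$ or by $j_r\geq0$, we get matrices with equal columns that bound $N_k(s)$ from below and from above. The spectral radius of such a matrix is its column sum. Hence
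\begin{equation}\label{sandwich}
\sum_{i=0}^dC_i[1,2k]\,D_i\ \leq\ \spr N_k(s)\ \leq\ \sum_{i=0}^dC_i[0,2k]\,D_i.
\end{equation}

\begin{prop}\label{Lambda lower}
If $\varepsilon_k<1$, then $\Lambda_n(k)\geq K_n(k-4-\log k)^d$.
\end{prop}

\begin{proof}
Fix a weight system $s$, and let
\[m:=\Big\lfloor\frac{d}{8k}\Big\rfloor,\qquad Q:=\prod_{r=m}^{d-1}\prod_{b=0}^r\Big(\frac{s_{r,b}}{p_{r,b}}\Big)^{p_{r,b}},\qquad R:=2k-3-\sum_{r=m+1}^{d-1}\gamma_r.\]
The last sum is at most $\frac\pi2\log\frac{d}{m+1}\leq\frac\pi2\log 8k$, so $2(k-4-\log k)\leq R\leq2k$. Let $D'$ be the sum of $\prod_{r=m}^{d-1}s_{r,c_r}^{-1}$ over all sequences $c_m,\dots,c_d$ with $0\leq c_m\leq m$ and increments $0$ or $1$.

We first remove the indices $r<m$. Take such a sequence, with $c_m=m-i$, and a winding path counted by $C_m[1,2k-1]$. Extend them by $c_r:=r-i$ and $(j_r,b_r):=(2k,i)$ for $i\leq r<m$. The results are a crossing path from $i$ and a winding path from $d$ to $i$. The new factors cancel, because $s^{2k}_{r,i}=s_{r,r-i}$. So (\ref{sandwich}) gives
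\begin{equation}\label{step one}
\spr N_k(s)\geq C_m[1,2k-1]\,D'.
\end{equation}

Next, by Lemma \ref{urn} and Jensen's inequality, $Q^{-1}$ is at most the expectation of $\prod_{r=m}^{d-1}p_{r,c_r}/s_{r,c_r}$. For $r<m$ we have $p_{r,b}^{-1}\leq(r+1)/\cos r\theta\leq2(r+1)$, and there are at most $2^m$ choices of $c_0,\dots,c_{m-1}$. Therefore
\begin{equation}\label{step two}
Q^{-1}\leq\sin^n\theta\cdot4^mm!\,D'.
\end{equation}

Finally, let $\phi_r:\Rbbb\to\Rbbb$ equal $s^j_{r,b}/p_{r,b}$ on $I_r(j,b)$, and let $\Phi(\tau):=\prod_{r=m}^{d-1}\phi_r(\tau_r)$. The weight of a winding path from $d$ to $m$ is the integral of $\Phi$ over the box $\prod_rI_r(j_r,b_r)$. Consider the simplex
\[\Omega:=\{\tau:\ \tau_{d-1}\geq1,\ \ \tau_{r-1}\geq\tau_r+\gamma_r\text{ for }m<r<d,\ \ \tau_m<2k-2\},\]
which has volume $R^{d-m}/(d-m)!$. By (a), for each $\omega\in[0,2]$ the translate $\Omega+(\omega,\dots,\omega)$ is covered by boxes of paths counted by $C_m[1,2k-1]$. Each $\phi_r$ has period $2$, and $p_{r,b}=p_{r,r-b}$. So for every $\tau$, the mean of $\log\Phi(\tau+(\omega,\dots,\omega))$ over $\omega\in[0,2]$ is $\log Q$. Averaging over $\omega$ and using Jensen's inequality, we get
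\begin{equation}\label{step three}
C_m[1,2k-1]\geq Q\,\frac{R^{d-m}}{(d-m)!}.
\end{equation}

Combining (\ref{step one}), (\ref{step two}) and (\ref{step three}) yields
\[\spr N_k(s)\geq\frac{R^{d-m}}{4^mm!\,(d-m)!\,\sin^n\theta}=K_n\Big(\frac R2\Big)^d\binom dm\frac{1}{(4R)^m}.\]
This proves the proposition, since $d\geq 8km$ implies $\binom dm\geq(8k)^m\geq(4R)^m$.
\end{proof}

\begin{prop}\label{Lambda upper}
For all $k\geq1$, we have $\Lambda_n(k)\leq\spr N_k(p)\leq K_nk^de^{d\varepsilon_k}$.
\end{prop}

\begin{proof}
Take $s=p$ and $T:=2k+1$. By Lemma \ref{urn}, $D_0=\sin^{-n}\theta$. A crossing path from $i$ extends by zeros to a crossing path from $0$, so $D_i\leq\sin^{-n}\theta\prod_{r<i}\gamma_r$.

The number $C_i[0,2k]$ is the volume of the union of the boxes $\prod_rI_r(j_r,b_r)\subset[0,T)^{d-i}$ of the paths that it counts. By (b), a point $\tau$ of this union satisfies $\tau_r>\tau_{r'}-\gamma_{r'}\geq\tau_{r'}-\gamma_r$ whenever $r<r'$. Let $\mathcal B$ be the set of $r$ with $\tau_r<\max_{r'>r}\tau_{r'}$. The coordinates outside $\mathcal B$ are ordered, and once they are given, each $\tau_r$ with $r\in\mathcal B$ is confined to an interval of length $\gamma_r$. Hence
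\[C_i[0,2k]\leq\sum_{\mathcal B\subset\{i,\dots,d-1\}}\frac{T^{d-i-|\mathcal B|}}{(d-i-|\mathcal B|)!}\prod_{r\in\mathcal B}\gamma_r.\]
Now $\frac{T^{d-h}}{(d-h)!}\leq\frac{T^d}{d!}(\frac dT)^h$ and $\frac{d}{T}\gamma_r\leq\frac{d}{k(r+1)}$. So by (\ref{sandwich}),
\[\spr N_k(p)\leq K_n\Big(k+\frac12\Big)^d\ \sum_{i=0}^d\frac{(d/k)^i}{i!}\ \prod_{r=1}^d\Big(1+\frac{d}{kr}\Big).\]
The sum is at most $e^{d/k}$, and the logarithm of the product is at most
\[\int_0^d\log\Big(1+\frac{d}{kx}\Big)\,\mathrm dx=d\log\Big(1+\frac1k\Big)+\frac dk\log(1+k).\]
It remains to note that $\frac12+1+1+\log(1+k)\leq4+\log k$.
\end{proof}

\subsection{Properties of thin parts.}\label{thin}
Fix $\rho\in Hit_n(S)$. To obtain constants that do not depend on $n$, we work with the normalized length $\ell:=l_\rho/(n-1)$. The construction in the next lemma is due to Glorieux \cite{Glo} and Burger-Iozzi-Parreau-Pozzetti (Section 4 of \cite{BIPP}).

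\begin{lem}\label{distance}
There is a continuous $\Gamma$-invariant pseudo-distance $d_\rho$ on $\Hbbb^2$ that is additive along geodesics and satisfies $d_\rho(z,Xz)\geq\ell(X)$, with equality when $z\in L_X$.
\end{lem}

\begin{proof}
By Martone-Zhang (Theorem 1.1 and Section 3 of \cite{MarZha}), there is a geodesic current $\mu$ whose intersection number with every closed curve is its length $\ell$. The measures of boxes are the values of a continuous cross ratio, so $\mu$ has no atoms. By Poincar\'e recurrence for the geodesic flow, $\mu$-almost every geodesic through a given point $z$ passes through another point of $\Gamma z$. There are only countably many such geodesics, so the geodesics through $z$ form a null set.

Let $d_\rho(z,z')$ be the measure of the set of geodesics that meet the segment $[z,z']$. By the previous paragraph, this is a continuous pseudo-distance that is additive along geodesics. The equality on $L_X$ is the definition of the intersection number. For $z'\in L_X$ and any $z$, we have $m\,\ell(X)\leq2d_\rho(z,z')+m\,d_\rho(z,Xz)$ for all $m\geq 1$, which gives the inequality.
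\end{proof}

\begin{lem}\label{Margulis}
If $A,U\in\Gamma$ do not commute, then $d_\rho(z,Az)+d_\rho(z,Uz)\geq2\log3$ for all $z\in\Hbbb^2$.
\end{lem}

\begin{proof}
Call the sum $D$, and let $H:=\langle A,U\rangle$. There are at least $3^m$ cyclically reduced words of length $m$ in $A$ and $U$. Exchanging the two letters shows that at least half of them have $\ell\leq mD/2$. A conjugacy class of $H$ contains at most $m$ of these words. Also, a conjugacy class of $\Gamma$ contains boundedly many conjugacy classes of $H$, because the map from the compact convex core of $\Hbbb^2/H$ to $S$ has fibers of bounded size. Hence
\[\limsup_{T\to\infty}\frac1T\log\#\{[X]:\ell(X)\leq T\}\geq\frac{2\log3}{D}.\]
By Potrie-Sambarino (Corollary 1.4 of \cite{PotSam}), the left side is at most $1$.
\end{proof}

Since $2\log3>2$, an element with $\ell\leq1$ is simple, and two non-commuting elements with $\ell\leq1$ have disjoint axes. Define
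\[W(z):=\#\{U\in\Gamma:d_\rho(z,Uz)\leq1\}.\]
The elements counted here commute. So $W(z)$ is finite, and if $W(z)>1$ they lie in a unique maximal cyclic subgroup $Z(z)$, whose generators are simple. We have $W(Uz)=W(z)$ and $Z(Uz)=UZ(z)U^{-1}$. The function $W$ controls the number of intersections.

\begin{lem}\label{counting}
Let $I$ and $I'$ be geodesic segments of $d_\rho$-length at most $\frac12$. If some translate of $I'$ meets $I$ at $z$, then there are at most $W(z)$ elements $U\in\Gamma$ for which $UI'$ meets $I$.
\end{lem}

\begin{proof}
Let $z\in I\cap U_0I'$. If $UI'$ meets $I$, then $d_\rho(z,UU_0^{-1}z)\leq1$, because $UU_0^{-1}z\in UI'$.
\end{proof}

Our next goal is to show that different thin parts are far apart. This requires a second estimate for paths.

\begin{lem}\label{double}
Let $0<\epsilon<1$, let $(A,B)$ be a pants pair, and let $a,a'\geq3$ be integers with $\ell(A^a)\leq1$ and $\ell(B^{a'})\leq1$. Then
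\[\ell(A^aB^{a'})\geq2(1-\epsilon)\log(aa')-4-4\log(6/\epsilon).\]
\end{lem}

\begin{proof}
We use the notation of Section \ref{corkscrew length}, with $e_r:=e^0_r$. By (\ref{winding}) and (\ref{periodic}), $\rho(A)^{-a}e_q=\sum_iP_{i,q}e_i$, where $\alpha_i^aP_{i,q}$ is the total weight of the winding paths from $q$ to $i$ with $1\leq j_r\leq2a$. The hypothesis gives $\alpha_i^a\leq e^d$. Also, (\ref{relation}) shows that
\begin{equation}\label{kappa}
v^0_{q,i}=e_q+\dots+\kappa_{i,q}e_i,\qquad\text{where }\kappa_{i,q}:=\prod_{r=i}^{q-1}t^0_{r,i},
\end{equation}
and the omitted terms involve only $e_r$ with $i<r<q$.

By (\ref{fan}), the same construction applies to $B$ and the points $x_{1/j}$. This exchanges $x_\infty$ with $x_0$ and keeps $x_{-1}$. Mark the resulting objects with primes. Then $e'_r$ is a multiple of $e_{d-r}$. By (\ref{winding}), the line $\xi(x_{-1})^{(1)}$ contains a vector with positive coordinates in the basis $(e_r)$, and likewise for $(e'_r)$. So the multiples all have the same sign, and by rescaling the primed generators we may assume that $e'_r=e_{d-r}$. Now $\rho(A)^{-a}$ and $\rho(B)^{-a'}$ are non-negative in the same basis, so
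\begin{equation}\label{product}
\spr\rho(A^{-a}B^{-a'})\geq P_{i,q}\,P'_{d-q,d-i}\qquad\text{for all }i\leq q.
\end{equation}
The vectors $v^0_{q,i}$ and $v'^{\,0}_{d-i,d-q}$ span the same line, so (\ref{kappa}) gives $\kappa_{i,q}\,\kappa'_{d-q,d-i}=1$.

Let $M:=\lfloor\epsilon d/2\rfloor$, fix $q\geq d-M$, and put $h:=q-M$, so that $(1-\epsilon)d\leq h\leq d$. Number the pairs $(j,b)$ with $j\in\{2,4,\dots,2a-2\}$ and $0\leq b\leq M$ in lexicographic order. Choose a non-decreasing sequence of $h$ numbers in $\{1,\dots,(M+1)(a-2)\}$, and add the same $\omega\in\{0,\dots,M\}$ to each term. This defines a winding path from $q$ to $M$. For $i\leq M$, extend it to $i$ by $(j_r,b_r):=(2a,i)$. For each $\omega$, the number of paths obtained is at least
\[\frac{((M+1)(a-2))^h}{h!}\geq\Big(\frac{\epsilon a}{6}\Big)^h.\]
By (\ref{periodic}), $t^j_{r,b}\geq t^0_{r,b}$ for even $j\geq0$. If $\omega$ is uniformly distributed, then so is $b_r\in\{0,\dots,M\}$ for each $r\geq M$. The inequality of arithmetic and geometric means thus gives
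\[\log P_{i,q}\geq-d+h\log\frac{\epsilon a}{6}+\sum_{r=M}^{q-1}\frac{1}{M+1}\sum_{b=0}^M\log t^0_{r,b}+\sum_{r=i}^{M-1}\log t^0_{r,i}.\]
Averaging over $i$, we obtain
\[\frac{1}{M+1}\sum_{i=0}^M\log\frac{P_{i,q}}{\kappa_{i,q}}\geq d\big((1-\epsilon)\log a-1-\log(6/\epsilon)\big).\]
The same holds with primes. Take logarithms in (\ref{product}) and average over $0\leq i\leq M$ and $d-M\leq q\leq d$. The numbers $\kappa$ and $\kappa'$ cancel, and we get
\[\frac1d\log\spr\rho(A^{-a}B^{-a'})\geq(1-\epsilon)\log(aa')-2-2\log(6/\epsilon).\]
Adding the same inequality for the pants pair $(A^{-1},B^{-1})$ proves the lemma.
\end{proof}

\begin{prop}\label{far apart}
For every $0<\epsilon<1$ there is a constant $C_\epsilon$, depending only on $\epsilon$, so that if $W(z),W(z')\geq7$ and $Z(z)\neq Z(z')$, then
\[d_\rho(z,z')\geq(1-\epsilon)\log\big(W(z)W(z')\big)-C_\epsilon.\]
In particular, $d_\rho(z,Uz)\geq2(1-\epsilon)\log W(z)-C_\epsilon$ for all $U\notin Z(z)$.
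\end{prop}

\begin{proof}
Let $A$ and $B$ generate $Z(z)$ and $Z(z')$. There is an integer $a\geq(W(z)-1)/2\geq\max\{3,W(z)/3\}$ with $d_\rho(z,A^az)\leq1$, and there is a similar $a'$ for $B$ and $z'$. The elements $A$ and $B$ are simple and have disjoint axes. By (3) of Lemma \ref{pants}, we may assume that $(A,B)$ is a pants pair. Now apply Lemma \ref{double}, and note that $\ell(A^aB^{a'})\leq2+2d_\rho(z,z')$.
\end{proof}

\subsection{Proof for arbitrary curves.}\label{general}
Let $f(k):=\frac{2}{n-1}\log\Lambda_n(k)$. By Stirling's formula, $K_n^{1/(n-1)}$ tends to $4e/\pi$, so it lies between two positive absolute constants. Propositions \ref{Lambda lower} and \ref{Lambda upper} show that, for large $k$ and uniformly in $n$,
\begin{equation}\label{f}
f(k)=2\log\big(K_n^{\frac{1}{n-1}}k\big)+O(\varepsilon_k)=2\log k+O(1).
\end{equation}

\begin{prop}\label{main proposition}
There is an absolute constant $k_0$ with the following property. If a primitive element $X$ has exactly $k\geq k_0$ double points and $\ell(X)\leq f(k)+k^{-1/2}$, then $X$ is a $k$-corkscrew.
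\end{prop}

\begin{proof}
All error terms below refer to $k\to\infty$ and are uniform in $S$, $n$, $\rho$ and $X$. We use Proposition \ref{far apart} with $\epsilon=\frac14$. Call a point $z$ \emph{deep} if $W(z)\geq k^{2/5}$.

\emph{Step 1: almost all double points lie in one thin part.} Cut a fundamental segment of $L_X$ into $N=\lceil2\ell(X)\rceil=O(\log k)$ pieces of $d_\rho$-length at most $\frac12$, and apply Lemma \ref{counting} to each pair of pieces. This shows that there is a point $z_0\in L_X$ with $W(z_0)\geq k/N^2$, and that at least $k':=k-N^2k^{2/5}$ double points are deep. Let $Z:=Z(z_0)=\langle A\rangle$. Since $A$ is simple and $X$ is not, $Z\cap\langle X\rangle$ is trivial.

If $z$ is deep and $Z(z)\neq Z$, then $d_\rho(z_0,z)\geq(\frac34\cdot\frac75-o(1))\log k$, which exceeds $\ell(X)/2$ by (\ref{f}). In other words,
\begin{equation}\label{one thin part}
z\text{ deep and }d_\rho(z_0,z)\leq\ell(X)/2\quad\Longrightarrow\quad Z(z)=Z.
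\end{equation}
A deep double point has representatives $z,z'\in L_X$ within distance $\ell(X)/2$ of $z_0$. Then $Z(z)=Z(z')=Z$, so the element taking $z$ to $z'$ normalizes $Z$. After exchanging the two points if necessary, $z'=A^jz$ with $j\geq1$. The integer $j$ determines the double point, because $z'$ is the intersection of $L_X$ and $A^jL_X$. Hence we can fix
\begin{equation}\label{spiral}
\text{deep points }z_1,\,z_2=A^jz_1\text{ in }L_X\text{ with }j\geq k'\text{ and }Z(z_1)=Z(z_2)=Z.
\end{equation}

Since $A^jL_X$ crosses $L_X$, the axes $L_A$ and $L_X$ are disjoint. In fact, no translate of $L_A$ meets $L_X$. Indeed, the points of $L_A$ have $W\geq W(z_0)$ by Lemma \ref{distance}, so they are deep. If $UL_A$ met $L_X$, we could multiply $U$ by a power of $X$ to bring the intersection point within distance $\ell(X)/2$ of $z_0$. Then (\ref{one thin part}) would give $U\in Z$, so $L_A$ would meet $L_X$.

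In particular, $H:=\langle A,X\rangle$ is a pants subgroup, and $X$ is a corkscrew of $H$ by Lemma \ref{pants}. If every double point has two representatives in $L_X$ that differ by an element of $Z$, then $X$ has $k$ self-intersections in $\Hbbb^2/H$, and we are done. Suppose that some double point has no such representatives. We will derive a contradiction by cutting $X$ at this double point.

\emph{Step 2: the position of the extra double point.} Its two $\langle X\rangle$-orbits cut $L_X$ into segments. Let $[y,y']$ be one that contains $z_0$, with $y,y',Xy$ in this order. Write $y'=Uy$ and $V:=XU^{-1}$, so that $Vy'=Xy$. By assumption,
\begin{equation}\label{extra}
Z\cap\langle X\rangle U^{\pm1}\langle X\rangle=\emptyset.
\end{equation}
Let $u:=d_\rho(y,y')$ and $v:=d_\rho(y',Xy)$, so that $u+v=\ell(X)$. The element $U$ moves each point of $[y,y']$ by at most $u$, and $V$ moves each point of $[y',Xy]$ by at most $v$.

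Since $U\notin Z$, Proposition \ref{far apart} gives $u\geq(\frac32-o(1))\log k$. Suppose that some $z\in[y',Xy]$ is deep. By (\ref{one thin part}), $Z(z)$ is conjugate to $Z$ by a power of $X$, so $V\notin Z(z)$ by (\ref{extra}). Then $v\geq(\frac35-o(1))\log k$, which contradicts $u+v\leq2\log k+O(1)$. So $[y',Xy]$ contains no deep point. In particular, $y'$ is not deep. Considering the powers of $V$ at $y'$, we conclude that
\begin{equation}\label{gain}
v>k^{-2/5}.
\end{equation}

We claim that $z_1$ and $z_2$ lie in $[y,y']$. Let $z$ be one of them. Since $z$ is deep, $X^mz\in[y,y']$ for some $m$. The broken line $\mathcal L:=\bigcup_{e\in\mathbb Z}U^e[y,y']$ has period $u$ and passes through $z_0$ and $X^mz$. Hence $U^eX^mz$ is within distance $u/2$ of $z_0$ for some $e\in\{-1,0,1\}$. By (\ref{one thin part}), $U^eX^m$ normalizes $Z$, so it lies in $Z$. Now (\ref{extra}) forces $e=0$, and then $m=0$. This proves the claim.

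\emph{Step 3: a shorter corkscrew.} The line $\mathcal L$ joins the fixed points of $U$, and it avoids $L_A$ by Step 1. So $L_U$ and $L_A$ are disjoint, and $\langle A,U\rangle$ is a pants subgroup. Exchanging $z_1$ with $z_2$ and $A$ with $A^{-1}$ if necessary, assume that $y,z_1,z_2,y'$ lie in this order. Let $U':=A^{-j}U$. Then
\[d_\rho(z_1,U'z_1)=d_\rho(z_2,Uz_1)\leq d_\rho(z_2,y')+d_\rho(y,z_1),\]
so $d_\rho(z_1,A^jz_1)+d_\rho(z_1,U'z_1)\leq u$. By (2) of Lemma \ref{pants} and Proposition \ref{corkscrew lower}, one of the elements $A^{\pm j}U'$ has $\ell\geq f(j)$. Hence $u\geq f(j)\geq f(\lceil k'\rceil)$. Together with (\ref{gain}) and (\ref{f}), this gives
\[\ell(X)>f(\lceil k'\rceil)+k^{-2/5}=f(k)+k^{-2/5}-O(k^{-3/5}\log^2k).\]
For large $k$, this contradicts the hypothesis.
\end{proof}

We can now assemble the proof.

\begin{proof}[Proof of Theorem \ref{main theorem}]
Proof of (1). By Proposition \ref{corkscrew upper}, we only need to show that $\ell(X)\geq f(k)$ for every primitive $X$ with at least $k$ double points. For $k\geq k_0$, this follows from Proposition \ref{main proposition}, Proposition \ref{corkscrew lower} and the monotonicity of $f$.

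Let $k=1$. Since the closed geodesic of $X$ crosses itself, it has a proper subarc that is a simple loop. This loop lifts to a segment $[y,Ay]\subset L_X$, where $A$ is simple and $A\notin\langle X\rangle$. Then $AL_X$ crosses $L_X$, so $L_A$ and $L_X$ are disjoint. By Lemma \ref{pants}, $X$ is a corkscrew of $\langle A,X\rangle$. It has a self-intersection in $\Hbbb^2/\langle A,X\rangle$, so $\ell(X)\geq f(1)$ by Proposition \ref{corkscrew lower}.

Proof of (2). In the situation of the previous paragraph, $A$ and $XA^{-1}$ do not commute. They move the point $Ay$ by $d_\rho(y,Ay)$ and $d_\rho(Ay,Xy)$, and these two numbers add up to $\ell(X)$. So $\ell(X)\geq2\log3$ by Lemma \ref{Margulis}. By (1), it follows that $\Lambda_n(k)\geq\Lambda_n(1)\geq3^{n-1}$. The other two bounds are Propositions \ref{Lambda lower} and \ref{Lambda upper}.

Proof of (3). For large $k$, this follows from (1) and (\ref{f}). For bounded $k$, both $\log(K_nk^{n-1})$ and $\delta_n(k)$ are $O(n)$, because $0\leq\delta_n(k)\leq2\log\Lambda_n(k)$.
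\end{proof}

\section{Further remarks.}

We now give two corollaries, and then compare our bound with the hyperbolic one.

\subsection{Corollaries.}\label{corollaries}
The first corollary bounds the number of times that an arbitrary curve can cross a non-simple one.

\begin{cor}\label{two curves}
For every $\epsilon>0$ there is $c_\epsilon>0$ so that for all $n\geq 2$, all $\rho\in Hit_n(S)$, every primitive non-simple closed curve $\gamma$ and every closed curve $\eta$,
\[l_\rho(\eta)\geq c_\epsilon\,(n-1)\,i(\gamma,\eta)\exp\bigg(-\Big(\frac12+\epsilon\Big)\frac{l_\rho(\gamma)}{n-1}\bigg).\]
The number $\frac12$ cannot be lowered for any $n$.
\end{cor}

\begin{proof}
Let $X$ and $Y$ represent $\gamma$ and $\eta$. If $z\in L_X$ and $W(z)\geq7$, then $X\notin Z(z)$, because $X$ is not simple. So by Proposition \ref{far apart}, there is $C$ depending only on $\epsilon$ with $W\leq Ce^{(1+\epsilon)\ell(X)/2}$ on $L_X$. Cut fundamental segments for $X$ and $Y^m$ into pieces of $d_\rho$-length at most $\frac12$. Lemma \ref{counting} gives
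\[m\,i(\gamma,\eta)\leq\lceil2\ell(X)\rceil\,\lceil2m\,\ell(Y)\rceil\,Ce^{(1+\epsilon)\ell(X)/2}.\]
Let $m\to\infty$, and bound $\lceil2\ell(X)\rceil$ by a constant times $e^{\epsilon\ell(X)/2}$. This proves the inequality.

For the last assertion, let $\gamma=\eta$ be a corkscrew from Proposition \ref{corkscrew upper}. Then $i(\gamma,\eta)=2k$, while $\ell(\gamma)=2\log k+O(1)$.
\end{proof}

The second corollary refines (3) of Theorem \ref{main theorem}. Its proof uses a compactness argument that is not uniform in $n$, and is given in Appendix \ref{appendix}.

\begin{cor}\label{expansion}
For fixed $n$, as $k\to\infty$,
\[\delta_n(k)=2\log\bigg(\frac{(2k+1)^{n-1}}{(n-1)!\,\sin^n(\frac{\pi}{2n})}\bigg)+O_n\bigg(\frac{1}{k^2}\bigg).\]
\end{cor}

\subsection{Comparison with hyperbolic surfaces.}\label{comparison}
On the Fuchsian locus, $l_\rho$ is $n-1$ times the hyperbolic length. By \cite{BasParVo}, the infimum that defines $\delta_n(k)$, when restricted to this locus, is therefore $2(n-1)\arccosh(2k+1)$ for large $k$. This bound does not extend to the whole Hitchin component.

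\begin{cor}
If $n\geq4$, then $K_n<4^{n-1}$. Moreover, there is an absolute constant $k_1$ so that
\[\delta_n(k)<2(n-1)\arccosh(2k+1)\qquad\text{for all }n\geq4\text{ and }k\geq k_1.\]
\end{cor}

\begin{proof}
We have $K_4=\frac{32}{3}(3+2\sqrt2)<64$. In general, $\sin\theta\geq\theta(1-\theta^2/6)$ and $n!\geq\sqrt{2\pi n}\,(n/e)^n$ give
\[\frac{4^{n-1}}{K_n}\geq\sqrt{\frac{\pi}{2n}}\,\Big(\frac\pi e\Big)^n\Big(1-\frac{\pi^2}{24n}\Big).\]
The right side exceeds $1$ for $n=5$ and increases from there on. Since $K_n^{1/(n-1)}\to4e/\pi$, the supremum of $K_n^{1/(n-1)}$ over $n\geq4$ is less than $4$. Now use Propositions \ref{corkscrew upper} and \ref{Lambda upper}, together with $\arccosh(2k+1)>\log4k$.
\end{proof}

So for large $k$ the extremal curve is the same as in hyperbolic geometry, although the nearly extremal representations are not Fuchsian. We expect the restriction on $k$ to be unnecessary.

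\begin{conj}
For all $n\geq2$ and $k\geq1$, we have $\delta_n(k)=2\log\Lambda_n(k)$.
\end{conj}

Propositions \ref{corkscrew lower} and \ref{corkscrew upper} hold for every $k$. What we have not proved is the lower bound for curves with fewer than $k_0$ self-intersections that are not corkscrews with that many self-intersections.

\appendix
\section{Proof of Corollary \ref{expansion}}\label{appendix}

By (1) of Theorem \ref{main theorem}, we need to show that
\[\Lambda_n(k)=K_n\Big(k+\frac12\Big)^d\big(1+O(k^{-2})\big).\]
In this appendix, constants may depend on $n$.

The matrix $N_k(s)$ does not change when all $s_{r,b}$ with a given $r$ are multiplied by the same number. So we may assume that $\sum_bs_{r,b}=1$ for each $r$. Let
\[\mathcal H(s):=\sum_{r,b}p_{r,b}\log\frac{p_{r,b}}{s_{r,b}}.\]
By Pinsker's inequality, $\mathcal H(s)\geq\frac12|s-p|^2$ in the Euclidean norm. Lemma \ref{urn} and Jensen's inequality give $D_0\geq e^{\mathcal H(s)}\sin^{-n}\theta$. The winding paths with distinct $j_r$ show that $C_0[1,2k]\geq\binom{2k}{d}$. So by (\ref{sandwich}),
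\begin{equation}\label{coercive}
\spr N_k(s)\geq(1-o(1))\,K_nk^de^{\mathcal H(s)}.
\end{equation}
Comparing this with Proposition \ref{Lambda upper}, we see that for large $k$ it is enough to take the infimum over $s$ in a fixed compact neighborhood of $p$. The estimates below are uniform on this neighborhood.

Recall that $N_k(s)$ is conjugate to $\hat A^k\hat B$, where $\hat A$ and $\hat B$ are given by (\ref{model}) with $\nu=-1$. Since $\hat A$ is unipotent, $T_s(k):=\tr(\hat A^k\hat B)$ is a polynomial in $k$ of degree at most $d$, whose coefficients are smooth in $s$. By Definition \ref{matrix}, its coefficient of $k^d$ is $2^dD_0/d!$. This is at least $K_ne^{\mathcal H(s)}$, and it equals $K_n$ when $s=p$. The second exterior power of $\hat A^k$ has norm $O(k^{2d-2})$. In view of (\ref{coercive}), all eigenvalues of $N_k(s)$ except the largest are therefore $O(k^{d-2})$, and
\[\spr N_k(s)=T_s(k)+O(k^{d-2}).\]

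When $s=p$, the symmetry $p_{r,b}=p_{r,r-b}$ implies that $v_{r,b}\mapsto(-1)^rv_{r,r-b}$ extends to a linear map. This map conjugates $R_1$, $R_2$, $R_3$ to $(-1)^dR_3$, $(-1)^dR_2$, $(-1)^dR_1$. Hence it conjugates $\hat A$ to $\hat A^{-1}$ and $\hat B$ to $(-1)^d\hat B\hat A^{-1}$. It follows that $T_p(k)=(-1)^dT_p(-k-1)$, and so
\[T_p(k)=K_n\Big(k+\frac12\Big)^d+O(k^{d-2}).\]
This gives the upper bound for $\Lambda_n(k)$. For the lower bound, comparing the coefficients of $T_s$ with those of $T_p$ gives a constant $C$ with
\[\spr N_k(s)\geq K_nk^d\Big(1+\frac12|s-p|^2+\frac{d}{2k}-\frac{C|s-p|}{k}-\frac{C}{k^2}\Big).\]
Since $\frac12x^2-\frac{Cx}{k}\geq-\frac{C^2}{2k^2}$ for all $x$, the right side is at least $K_n(k+\frac12)^d(1-O(k^{-2}))$. This proves Corollary \ref{expansion}.

\end{document}
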